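\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\MM}{\mathsf M}
\newcommand{\DD}{\mathsf D}
\newcommand{\KK}{\mathsf K}
\newcommand{\kk}{\mathsf k}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{The size of the bound in the Structure Theorem for Sets of Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Krull monoid with finite class group $G$, sets of lengths are periodic apart from an initial and a final part, whose sizes are bounded by a constant $M$. We determine how fast $M$ has to grow. We prove that $M=13\,\KK(G)\DD(G)^2$ is admissible, where $\DD(G)$ is the Davenport constant and $\KK(G)$ is the cross number. When all classes contain prime divisors, this is sharp up to a constant factor for $p$-groups of bounded rank, where the optimal bound has order $\exp(G)^2$, and for a family of $2$-groups, where it has order $\DD(G)^3$. If the difference is required to be a minimal distance, then $M=14\,\KK(G)|G|^2$ is admissible, and this is sharp up to a constant factor for cyclic $p$-groups.
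\end{abstract}

\maketitle

\section{Introduction}\label{1}

Consider a Krull monoid $H$ whose class group $G$ is finite, such as the monoid of nonzero algebraic integers of a number field. The set of lengths $\LL(a)$ of an element $a\in H$ consists of all $k$ for which $a$ is a product of $k$ atoms. These sets are finite. Unless they are all singletons they become arbitrarily large, and a central theorem of factorization theory says that they are periodic except near their two ends. This paper is about the size of the two exceptional parts. We fix some terminology before stating the result.

The differences of consecutive elements of a finite set $L\subset\Z$ form its set of distances $\Delta(L)$, and $\Delta(H)$ is the union of the sets $\Delta(\LL(a))$. The numbers $\min\Delta(S)$, where $S$ runs through the divisor-closed submonoids of $H$ with $\Delta(S)\ne\emptyset$, form the set of minimal distances $\Delta^*(H)\subset\Delta(H)$. A finite set $L\subset\Z$ is an {\it almost arithmetical multiprogression} (AAMP) with {\it difference} $d\in\N$ and {\it bound} $M$ if, for some $y\in\Z$ and some set $\mathcal D$ with $\{0,d\}\subset\mathcal D\subset[0,d]$,
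\[
L=y+(L'\cup L^*\cup L'')\subset y+\mathcal D+d\Z\,,
\]
where $\min L^*=0$, $L^*=(\mathcal D+d\Z)\cap[0,\max L^*]$, $L'\subset[-M,-1]$, and $L''\subset\max L^*+[1,M]$. The Structure Theorem for Sets of Lengths goes back to Geroldinger \cite{Ge88}, and its present form can be found in \cite{Fr-Ge00} and \cite[Chapter 4]{Ge-HK06}.

\medskip
\noindent{\bf Theorem A.} {\it For each Krull monoid $H$ with finite class group and $\Delta(H)\ne\emptyset$, one can choose $M\in\N_0$ so that all sets of lengths of $H$ are {\rm AAMP}s with bound $M$ and with differences in $\Delta^*(H)$.}
\medskip

We write $\MM^*(H)$ for the least such $M$, and $\MM(H)$ for the least such $M$ when all differences in $\Delta(H)$ are allowed. Thus $\MM(H)\le\MM^*(H)$.

Two parameters occur in Theorem A. The size of the differences was determined by Geroldinger and Zhong \cite{Ge-Zh16}: if $|G|>2$ and all classes contain prime divisors, then $\max\Delta^*(H)=\max\{\exp(G)-2,\mathsf r(G)-1\}$, where $\mathsf r(G)$ is the rank. Much less is known about the bound. Schmid's realization theorem \cite{Sc09} shows that it cannot be chosen independently of $G$. Geroldinger and Grynkiewicz \cite{Ge-Gr09} extended the Structure Theorem to Krull monoids with finite Davenport constant and obtained an explicit bound, which is much larger than the one below. Theirs is the earlier work closest to ours. Geroldinger and Kainrath \cite{Ge-Ka10} extended the theorem further to all tame monoids. Complete lists of the sets of lengths exist only for a few small groups (see the survey \cite{Sc16} and the recent paper \cite{Ge-Ha-Zh26}). As far as we know, the order of magnitude of the optimal bound has not been determined for any infinite family of class groups.

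Our main result gives upper and lower bounds in terms of the Davenport constant $\DD(G)$ and the cross number $\KK(G)\le\frac12+\log|G|$.

\begin{theorem}\label{1.1}
Suppose that $H$ is a Krull monoid with finite class group $G$ and $\Delta(H)\ne\emptyset$.
\begin{enumerate}
\item $\MM(H)\le 13\,\KK(G)\,\DD(G)^2$.
\smallskip
\item $\MM^*(H)\le\KK(G)\big(13\,\DD(G)^2+\exp(G)|G|\big)\le14\,\KK(G)\,|G|^2$.
\smallskip
\item Assume that there are prime divisors in all classes. Then $\MM(H)\ge\frac1{162}\exp(G)\big(\exp(G)-54\big)$. If $G\cong C_2^m\oplus C_{2m}$ with $m\ge3$, then $\MM(H)\ge(m-2)(m-1)^2$.
\end{enumerate}
\end{theorem}

These bounds match in the following sense.

\begin{corollary}\label{1.2}
Let $H$ range over the Krull monoids with finite class group $G$, $|G|\ge3$, having prime divisors in all classes.
\begin{enumerate}
\item If $G$ is a $p$-group of rank $r$ and exponent $n$, then $\frac1{162}n(n-54)\le\MM(H)\le13r^3n^2$. If moreover $r=1$, then $\MM^*(H)\le14n^2$.
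\smallskip
\item For each integer $x\ge12$, the maximum of $\MM(H)$ subject to $\DD(G)\le x$ lies between $(\frac x6-2)^3$ and $7x^3$.
\smallskip
\item For each integer $x\ge3$, the maximum of $\MM^*(H)$ subject to $|G|\le x$ lies between $\frac1{162}x(x-54)$ and $14x^2(\frac12+\log x)$.
\end{enumerate}
\end{corollary}

So the optimal exponent is $3$ with respect to the Davenport constant and $2$ with respect to the class number. We do not determine the order of magnitude for every individual group, and Remarks \ref{4.4} say what is left open. The proof does not use Theorem A, and it also gives an explicit bound for all tame monoids (Theorem \ref{3.8}).

Part of our argument resembles that of \cite{Ge-Zh16}. When one passes to a subset of the group, the greatest common divisor of the distances is replaced by a multiple. One may therefore pass to an extremal subset, and there lengths can be compared with cross numbers by splitting off the atoms $g^{\ord(g)}$. We use this splitting in Lemma \ref{3.7}, while our main argument works with the subsequences of a single zero-sum sequence. We delete terms until the greatest common divisor of the distances is stable under further deletions, and cross numbers measure the loss caused by the deletions. Two extremal arguments (Lemmas \ref{3.1} and \ref{3.2}) then turn stability into periodicity.

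Section \ref{2} contains the background. The upper bounds are proved in Section \ref{3} and the lower bounds in Section \ref{4}.

\section{Background on sets of lengths and on Krull monoids}\label{2}

Our notation follows \cite{Ge-HK06}. For real $x,y$, the symbol $[x,y]$ stands for the set of integers $k$ with $x\le k\le y$. We put $\gcd\emptyset=0$, and every integer divides $0$. For $d\in\N$ and real $N\ge0$, we call a finite nonempty set $L\subset\Z$ {\it $(d,N)$-complete} if
\[
(L+d\Z)\cap[\min L+N,\ \max L-N]\subset L\,.
\]
This property is preserved when $d$ is replaced by a multiple or $N$ is increased. It holds for every $d$ if $\max L-\min L<2N$.

\begin{lemma}\label{2.1}
Let $L\subset\Z$ be finite and nonempty, and let $d,\delta\in\N$ with $\Delta(L)\subset[1,\delta]$.
\begin{enumerate}
\item If $L$ is an {\rm AAMP} with difference $d$ and bound $M$, then $L$ is $(d,M)$-complete.
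\item If $L$ is $(d,N)$-complete, then $L$ is an {\rm AAMP} with difference $d$ and bound $\lfloor N\rfloor+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In the notation of the definition, $L+d\Z\subset y+\mathcal D+d\Z$ and $[\min L+M,\max L-M]\subset y+[0,\max L^*]$.

2. If $L$ meets $[\min L+N,\max L-N]$, let $y$ and $y'$ be the least and the greatest element of the intersection. Otherwise let $y=y'$ be the greatest element of $L$ not exceeding $\min L+N$. In both cases $y-\min L\le N+\delta$, $\max L-y'\le N+\delta$, and $L\cap[y,y']=(L+d\Z)\cap[y,y']$. Now take $\mathcal D=(-y+L+d\Z)\cap[0,d]$ and $L^*=-y+(L\cap[y,y'])$.
\end{proof}

\noindent{\bf Factorizations.} Monoids are commutative and cancellative. Units have no effect on sets of lengths, so we work with reduced monoids. Let $H$ be reduced and atomic. A {\it factorization} of $a\in H$ is a formal product $z$ of atoms with value $a$, and $|z|$ is its length. We have $\LL(1)=\{0\}$ and $\LL(a)+\LL(b)\subset\LL(ab)$. If all sets of lengths are finite, we put
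\[
\gamma(a)=\gcd\Delta(\LL(a))\,.
\]
Thus $d\mid\gamma(a)$ means that all lengths of $a$ are congruent modulo $d$, and $\gamma(a)=0$ means that $|\LL(a)|=1$. Consequently,
\begin{equation}\label{eq:mon}
b\mid a\quad\text{implies}\quad\gamma(a)\mid\gamma(b)\,.
\end{equation}

Let $\Gamma(a)$ be the graph whose vertices are the atoms dividing $a$, two distinct atoms $u,v$ being adjacent if $uv\mid a$. We call $a$ a {\it Betti element} if $\Gamma(a)$ has at least two components.

For $b\in H$, let $\omega(b)\in\N_0\cup\{\infty\}$ be least possible such that, whenever $b$ divides a product of elements of $H$, it divides a subproduct with at most $\omega(b)$ factors. The supremum of $\omega(u)$ over all atoms $u$ is denoted by $\omega(H)$. It is finite if and only if $H$ is tame (\cite{Ge-Ka10}). The next lemma is standard (compare \cite{C-G-L-M-S12, Ge-Ha08}), and we include the short arguments.

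\begin{lemma}\label{2.2}
Let $H$ be a reduced atomic monoid with $\omega(H)<\infty$, and let $a,b\in H$.
\begin{enumerate}
\item $\omega(ab)\le\omega(a)+\omega(b)$ and $\sup\LL(a)\le\omega(a)\le\omega(H)\min\LL(a)$.
\item $\max\LL(a)\ge\max\LL(ab)-\omega(b)$.
\item Any two factorizations of $a$ are joined by a chain of factorizations of $a$ in which consecutive members have the form $xy$, $x'y$, where $x$ and $x'$ are factorizations of the same Betti element.
\item Every Betti element $s$ satisfies $\LL(s)\subset[2,\omega(H)]$ and $\omega(s)\le\omega(H)^2$. Moreover, $\Delta(H)\subset[1,\omega(H)-2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $ab$ divides a product, choose at most $\omega(a)$ factors whose product has the form $ac$. Then $b$ divides the product of $c$ and at most $\omega(b)$ of the other factors. This gives the first inequality, and hence the last one. The middle one holds because $a$ divides no proper subproduct of any of its factorizations.

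2. In a longest factorization of $ab$, remove at most $\omega(b)$ atoms whose product is divisible by $b$. The product of the remaining atoms divides $a$.

3. We use induction on $\max\LL(a)$. The claim is trivial if $a=1$ or $a$ is a Betti element. Otherwise $\Gamma(a)$ is connected, and the two ends of each edge occur in a common factorization of $a$. So any two factorizations are joined by a chain in which consecutive members share an atom $u$, and the induction hypothesis applies to $au^{-1}$.

4. Let $s=u_1\cdots u_k$ with atoms $u_i$. Then $k\ge2$, and the $u_i$ lie in one component of $\Gamma(s)$. An atom from another component divides $s$ but no proper subproduct, whence $k\le\omega(H)$. The other assertions now follow from 1.\ and 3.
\end{proof}

\noindent{\bf Zero-sum sequences.} Let $G$ be a finite abelian group with $|G|\ge3$, and let $G_0\subset G$. Sequences over $G_0$ are elements $S=g_1\cdots g_l$ of the free abelian monoid with basis $G_0$. We write $|S|=l$ for the length, $\mathsf v_g(S)$ for the multiplicity of $g$, and $\kk(S)=\sum_{i=1}^l1/\ord(g_i)$ for the cross number of $S$. The sequences with sum zero form the monoid $\BB(G_0)$, in which divisibility is the subsequence relation. In particular,
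\begin{equation}\label{eq:omega}
\omega(B)\le|B|\quad\text{for all }B\in\BB(G_0)\,.
\end{equation}
We put $\Delta(G_0)=\Delta(\BB(G_0))$ and call $G_0$ {\it half-factorial} if this set is empty. The maximal length and the maximal cross number of an atom of $\BB(G)$ are denoted by $\DD(G)$ and $\KK(G)$. For the following facts see \cite[Sections 1.4, 5.1, 5.5, and 6.7]{Ge-HK06}.

\begin{lemma}\label{2.3}
Let $G$ and $G_0$ be as above.
\begin{enumerate}
\item Every sequence over $G$ of length at least $\DD(G)$ is divisible by an atom of $\BB(G)$. We have $\exp(G)\le\DD(G)\le|G|$ and $1\le\KK(G)\le\min\{\frac12\DD(G),\frac12+\log|G|\}$.
\item If $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ is a $p$-group, then $\DD(G)=1+\sum_i(n_i-1)$ and $\KK(G)=\frac1{\exp(G)}+\sum_i(1-\frac1{n_i})$.
\item $G_0$ is half-factorial if and only if all atoms of $\BB(G_0)$ have cross number $1$. If it is not, then $\min\Delta(G_0)=\gcd\Delta(G_0)$.
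\end{enumerate}
\end{lemma}

\noindent{\bf Krull monoids.} All we need about Krull monoids is the following transfer result (\cite[Proposition 2.5.6, Theorem 3.4.10, and Proposition 4.3.13]{Ge-HK06}).

\begin{lemma}\label{2.4}
Suppose that $H$ is a Krull monoid with finite class group $G$ and $\Delta(H)\neq\emptyset$, and write $G_P$ for the set of classes which contain prime divisors. Then $|G|\ge3$, the monoids $H$ and $\BB(G_P)$ have the same sets of lengths, and
\[
\Delta^*(H)=\{\min\Delta(G_1)\mid G_1\subset G_P,\ \Delta(G_1)\ne\emptyset\}\,.
\]
For every finite abelian group $G$ with $|G|\ge3$, the monoid $\BB(G)$ is Krull with class group isomorphic to $G$, it has prime divisors in all classes, and $\Delta(G)\ne\emptyset$.
\end{lemma}

\section{Upper bounds for $\MM(H)$ and $\MM^*(H)$}\label{3}

In the first three statements, $H$ is a reduced atomic monoid with $\omega(H)<\infty$ and $\Delta(H)\ne\emptyset$, and $\delta=\max\Delta(H)$. Both lemmas use a familiar device of additive combinatorics: one adds summands as long as a sumset grows, and then exploits the fact that it has stopped growing. The first lemma shows that a small divisor suffices to reach a given residue class of lengths.

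\begin{lemma}\label{3.1}
Let $a\in H$, $d\in\N$, and $k\in\LL(a)$. Then $a$ has a divisor $w$, which is a product of at most $d-1$ Betti elements, such that
\[
k\in\LL(ac^{-1})+l+d\Z\quad\text{for all $c\in H$ with $wc\mid a$ and all $l\in\LL(c)$}\,.
\]
\end{lemma}

\begin{proof}
Let $\nu(w)\in[1,d]$ be the number of residue classes modulo $d$ which meet $\LL(w)$. Consider all decompositions $a=wb$ such that $k\in\LL(w)+\LL(b)+d\Z$ and $w$ is a product of at most $\nu(w)-1$ Betti elements. One of them is $a=1\cdot a$. We fix one for which $\nu(w)$ is maximal, and we call a factorization $z$ of $b$ {\it good} if $k-|z|\in\LL(w)+d\Z$. At least one good factorization exists.

Suppose that some factorization of $b$ is not good. By Lemma \ref{2.2}.3, there are factorizations $xy$ and $x'y$ of $b$, the first good and the second not, such that $x$ and $x'$ are factorizations of a Betti element $s$. Both $\LL(w)+|x|$ and $\LL(w)+|x'|$ are contained in $\LL(ws)$. The residue class of $k-|y|$ meets the first of these sets but not the second. Hence $\nu(ws)\ge\nu(w)+1$ and $k\in\LL(ws)+\LL(bs^{-1})+d\Z$. So the decomposition $a=(ws)(bs^{-1})$ contradicts the maximality of $\nu(w)$.

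Thus all factorizations of $b$ are good. Let $b=cc'$, $l\in\LL(c)$, and $l'\in\LL(c')$. Then $k\in\LL(w)+l'+l+d\Z$, and $\LL(w)+l'\subset\LL(ac^{-1})$.
\end{proof}

The second lemma shows that a small divisor suffices to fill the gaps. We use the theorem of Fine and Wilf \cite{Fi-Wi65}: if a function on at least $p+q-\gcd(p,q)$ consecutive integers has periods $p$ and $q$, then it has period $\gcd(p,q)$.

\begin{lemma}\label{3.2}
Let $c\in H$ and $d\in\N$ with $d\mid\gamma(c)$. Then $c=wb$, where $w$ is a product of at most $2\delta/d$ Betti elements and the following holds. If $\gamma(b)\ne0$, then there is a nonempty set $P\subset\LL(w)$ such that $P+\LL(b)$ is an arithmetical progression with difference $\gamma(b)$.
\end{lemma}

\begin{proof}
For a divisor $w$ of $c$, let $\mu(w)$ be the maximum of $|\LL(w)\cap R|$ over all sets $R$ of $2\delta$ consecutive integers. By \eqref{eq:mon}, $\LL(w)$ lies in one residue class modulo $d$, so $\mu(w)-1\le2\delta/d$. Among the divisors $w$ of $c$ which are products of at most $\mu(w)-1$ Betti elements (such as $w=1$), we choose one with $\mu(w)$ maximal. We put $b=cw^{-1}$ and choose $R$ such that $X=\LL(w)\cap R$ has $\mu(w)$ elements.

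Let $\mathcal E\subset[1,\delta]$ be the union of the sets $\Delta(\LL(s))$ over all Betti elements $s$ dividing $b$. Then $\gamma(b)\mid\gcd\mathcal E$ by \eqref{eq:mon}, and $\gcd\mathcal E\mid\gamma(b)$ by Lemma \ref{2.2}.3. Suppose that $e=\gamma(b)=\gcd\mathcal E$ is nonzero.

Let $\alpha\in\mathcal E$, say $l,l+\alpha\in\LL(s)$ for a Betti element $s\mid b$. Then $\LL(ws)$ contains
\[
l+\big(X\cup(X+\alpha)\big)=l+\alpha+\big(X\cup(X-\alpha)\big)\,.
\]
The choice of $w$ gives $\mu(ws)\le|X|$. Intersecting the displayed set with $l+R$ and with $l+\alpha+R$, we obtain $(X+\alpha)\cap R\subset X$ and $(X-\alpha)\cap R\subset X$. In other words, the indicator function of $X$ on $R$ has period $\alpha$. Since $|R|=2\delta$, repeated use of the theorem of Fine and Wilf shows that it has period $e$.

Pick $x\in X$. Then $P=(x+e\Z)\cap R$ is contained in $X$, and $|P|\ge\lfloor2\delta/e\rfloor\ge\delta/e$. Consecutive elements of $\LL(b)$ differ by a multiple of $e$ which is at most $\delta\le e|P|$. Hence $P+\LL(b)$ is an arithmetical progression with difference $e$.
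\end{proof}

\begin{proposition}\label{3.3}
Let $a,d,k$, and $w$ be as in Lemma \ref{3.1}, and let $c\in H$ satisfy $wc\mid a$ and $d\mid\gamma(c)$. Then $c=w'b$, where $w'$ is a product of at most $2\delta/d$ Betti elements and the following holds. If $\gamma(b)=d$, then there is an $l\in\LL(ab^{-1})$ such that
\[
(k+d\Z)\cap[\,l+\min\LL(b),\ l+\max\LL(b)\,]\subset\LL(a)\,.
\]
\end{proposition}

\begin{proof}
Let $c=w'b$ be the decomposition from Lemma \ref{3.2}, and suppose that $\gamma(b)=d$. Then $Q=P+\LL(b)\subset\LL(c)$ is an arithmetical progression with difference $d$, for some nonempty $P\subset\LL(w')$. Lemma \ref{3.1}, applied to any element of $Q$, gives $l_0\in\LL(ac^{-1})$ with $l_0+Q\subset k+d\Z$. Since $l_0+Q\subset\LL(a)$, every $l\in l_0+P$ has the required property.
\end{proof}

To guarantee the condition $\gamma(b)=d$, we need a value of $d$ which is stable under deletions. The next lemma resembles the passage to minimal non-half-factorial sets in \cite{Ge-Zh16}.

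\begin{lemma}\label{3.4}
Let $\Omega$ be a finite set, let $\delta,\tau\in\N$, and put $\psi(d)=\tau(d+2\delta/d)$. Let $\phi$ be a map from the subsets of $\Omega$ to $[0,\delta]$ such that $I\subset J$ implies $\phi(I)\mid\phi(J)$. Then there is a set $I\subset\Omega$ with one of the following properties.
\begin{enumerate}
\item[(a)] $\phi(I)=0$ and $|I|\le6\tau\delta$.
\item[(b)] $d=\phi(I)>0$, $|I|+\psi(d)\le6\tau\delta$, and $\phi(J)=d$ for all $J\supset I$ with $|J\setminus I|\le\psi(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $I_0=\emptyset$. As long as $d_i=\phi(I_i)$ is nonzero and there is a set $J\supset I_i$ with $|J\setminus I_i|\le\psi(d_i)$ and $\phi(J)\ne d_i$, put $I_{i+1}=J$. The nonzero numbers $d_i$ lie in $[1,\delta]$, and each of them is at least twice its predecessor. So the process stops, and summing over the nonzero $d_i$ we get $\sum d_i\le2\delta$ and $\sum1/d_i\le2$. Thus $\sum\psi(d_i)\le6\tau\delta$, and the last set $I_i$ satisfies (a) or (b).
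\end{proof}

We turn to zero-sum sequences. In the next three lemmas, $G$ is a finite abelian group with $|G|\ge3$, $G_0\subset G$, and
\[
n=\exp(G)\,,\qquad D=\DD(G)\,,\qquad K=\KK(G)\,.
\]
The first lemma is a combinatorial form of Derksen's degree bound for the relations among invariants \cite{De04}. We give a direct proof.

\begin{lemma}\label{3.5}
Every Betti element of $\BB(G_0)$ has length at most $2D$.
\end{lemma}

\begin{proof}
Let $B=g_1\cdots g_l\in\BB(G_0)$ with $l\ge2D+1$. For $X\subset[1,l]$ put $B(X)=\prod_{i\in X}g_i$. If $|X|\le D+1$, then $B\,B(X)^{-1}$ has at least $D$ terms and so is divisible by an atom $W$. Every atom dividing $B(X)$ is equal or adjacent to $W$ in $\Gamma(B)$. Hence all atoms dividing $B(X)$ lie in one component.

If $|X|=D$, then at least one atom divides $B(X)$, so $X$ determines a component. Two such sets $X,X'$ with $|X\cup X'|=D+1$ determine the same component. By exchanging one index at a time, we see that all $D$-element sets do. Every atom dividing $B$ divides some $B(X)$ with $|X|=D$, and therefore $\Gamma(B)$ is connected.
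\end{proof}

Next we estimate the loss caused by a deletion. The sets $G_\chi$ in the proof are weakly half-factorial (see \cite{Ra-Sc07}). In particular, they are LCN-sets as used in \cite{Ge-Zh16}.

\begin{lemma}\label{3.6}
Let $A,C,E\in\BB(G_0)$.
\begin{enumerate}
\item $\min\LL(E)\le\kk(E)+nD$.
\item If $B=AC$ and $l\in\LL(C)$, then
\[
l+\min\LL(A)\le\min\LL(B)+K|C|+nD\quad\text{and}\quad l+\max\LL(A)\ge\max\LL(B)-|C|\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We use induction on $|E|$. The claim is clear if $|E|\le nD$. Otherwise $\kk(E)>D$. For a homomorphism $\chi\colon G\to\mathbb Q/\Z$, put
\[
G_\chi=\Big\{g\in G\ \Big|\ \chi(g)=\frac1{\ord(g)}+\Z\Big\}\,.
\]
Restriction of characters to $\langle g\rangle$ is surjective, so a given $g$ lies in $G_\chi$ for a proportion $1/\ord(g)$ of all $\chi$. Hence the average number of terms of $E$ in $G_\chi$ is $\kk(E)>D$. For some $\chi$ there is therefore an atom $U\mid E$ with all terms in $G_\chi$. Applying $\chi$ to the sum of $U$ shows that $\kk(U)$ is an integer, so $\kk(U)\ge1$. By induction,
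\[
\min\LL(E)\le1+\kk(EU^{-1})+nD\le\kk(E)+nD\,.
\]

2. Let $B=U_1\cdots U_m$ be a shortest factorization. After renumbering, $U_1\cdots U_j=CE'$ with $j\le|C|$ and $E'\in\BB(G_0)$. Then $A=E'U_{j+1}\cdots U_m$ and $\kk(E')\le jK$. By 1.,
\[
\min\LL(A)\le m-j+jK+nD\le m+(K-1)|C|+nD\,.
\]
Since $l\le|C|$, the first inequality follows. The second one follows from Lemma \ref{2.2}.2 and \eqref{eq:omega}.
\end{proof}

In \cite[Lemmas 4.3 and 4.4]{Ge-Zh16}, extremal sets are analyzed by means of the sequence $\prod_{g\in G_0}g^{\ord(g)}$. The square of this sequence detects the minimal distance of an arbitrary set.

\begin{lemma}\label{3.7}
If $S=\prod_{g\in G_0}g^{\ord(g)}$, then $\gamma(S^2)=\gcd\Delta(G_0)$.
\end{lemma}

\begin{proof}
Clearly $\gcd\Delta(G_0)$ divides $e=\gamma(S^2)$. By \eqref{eq:mon}, the lengths of a zero-sum sequence $C\mid S^2$ lie in a single class $\lambda(C)\in\Z/e\Z$. Each $A\in\BB(G_0)$ can be written uniquely as
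\[
A=\overline A\prod_{g\in G_0}\big(g^{\ord(g)}\big)^{m_g}\quad\text{with $m_g\in\N_0$ and $\mathsf v_g(\overline A)<\ord(g)$ for all $g\in G_0$}\,.
\]
Then $\overline A$ has sum zero, and we define $\Lambda(A)=\lambda(\overline A)+\sum_gm_g\in\Z/e\Z$.

Let $U$ be an atom. Then $U\mid S$, so $\overline AU\mid S^2$. Moreover, $\overline AU$ is the product of $\overline{AU}$ and of a number $j$ of atoms of the form $g^{\ord(g)}$. Thus $\lambda(\overline A)+1=\lambda(\overline AU)=\lambda(\overline{AU})+j$, which means that $\Lambda(AU)=\Lambda(A)+1$. As $\Lambda(1)=0$, every length of every $A\in\BB(G_0)$ lies in the class $\Lambda(A)$. Hence $e$ divides $\gcd\Delta(G_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}, parts 1 and 2]
By Lemma \ref{2.4} we may work in $\BB(G_P)$. Let $n,D,K$ be as above and $\delta=\max\Delta(H)$. By \eqref{eq:omega} and Lemma \ref{2.2}.4, we have $\omega(\BB(G_P))\le D$ and $\delta\le D-2$. We put $T=12\delta D$ and $N=K(T+D)+nD$. Then
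\begin{equation}\label{eq:N}
N+\delta\le K(12D^2-23D)+D^2+D\le13KD^2\,.
\end{equation}

Let $B=g_1\cdots g_m\in\BB(G_P)$ and $L=\LL(B)$. For $I\subset[1,m]$, define
\[
B_I=\prod_{i\in[1,m]\setminus I}g_i\quad\text{and}\quad\phi(I)=\gcd\{\gamma(A)\mid A\text{ is a zero-sum subsequence of }B_I\}\,.
\]
This map satisfies the hypothesis of Lemma \ref{3.4}. If $B_I$ has sum zero, then $\phi(I)=\gamma(B_I)$ by \eqref{eq:mon}. Let $I$ be the set provided by Lemma \ref{3.4} for $\tau=2D$, and note that $6\tau\delta=T$.

\smallskip
\noindent CASE 1: $\phi(I)=0$.

Let $A$ be a longest zero-sum subsequence of $B_I$ and $C=BA^{-1}$. Then $|B_IA^{-1}|<D$, so $|C|\le T+D$. Since $|\LL(A)|=1$, Lemma \ref{3.6}.2 yields
\[
\max L-\min L\le(K+1)(T+D)+nD<2N\,.
\]
Thus $L$ is $(d,N)$-complete for every $d\in\N$. By Lemma \ref{2.1}.2 and \eqref{eq:N}, both bounds hold for $L$.

\smallskip
\noindent CASE 2: $d=\phi(I)>0$.

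The main step is the following assertion.

\begin{enumerate}
\item[{\bf A.}] $L$ is $(d,N)$-complete.
\end{enumerate}

\noindent{\it Proof of} {\bf A}. Let $k\in L$, and let $W\mid B$ be given by Lemma \ref{3.1}. By Lemma \ref{3.5}, $|W|\le2D(d-1)$. Adding to $I$ the indices of a copy of $W$ in $B$, we obtain a set $J\supset I$ with $|J\setminus I|\le2D(d-1)$ and $WB_J\mid B$. Let $A$ be a longest zero-sum subsequence of $B_J$. Then $|B_JA^{-1}|<D$, $WA\mid B$, and $d\mid\gamma(A)$.

Let $A=W'A'$ be the decomposition from Proposition \ref{3.3}, so that $|W'|\le4D\delta/d$. Then $A'=B_{J'}$ for a set $J'\supset J$ with
\[
|J'\setminus I|\le2D(d-1)+D+4D\delta/d\le\psi(d)\,.
\]
Property (b) of Lemma \ref{3.4} gives $\gamma(A')=\phi(J')=d$ and $|J'|\le T$. Put $C=BA'^{-1}$, so that $|C|=|J'|\le T$. By Proposition \ref{3.3}, there is an $l\in\LL(C)$ with
\[
(k+d\Z)\cap[\,l+\min\LL(A'),\ l+\max\LL(A')\,]\subset L\,.
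\]
By Lemma \ref{3.6}.2, the interval on the left contains $[\min L+N,\max L-N]$. This proves {\bf A}.

\smallskip
By the definition of $\phi$, some multiple of $d$ lies in $\Delta(H)$. So {\bf A}, Lemma \ref{2.1}.2, and \eqref{eq:N} give part 1. For part 2, consider
\[
G_1=\{g\in G_P\mid\mathsf v_g(B_I)\ge2\ord(g)\}\quad\text{and}\quad S=\prod_{g\in G_1}g^{\ord(g)}\,.
\]

Suppose first that $G_1$ is not half-factorial. Since $S^2\mid B_I$, the number $d$ divides $\gamma(S^2)$. By Lemmas \ref{3.7}, \ref{2.3}.3, and \ref{2.4}, we have $\gamma(S^2)=\min\Delta(G_1)\in\Delta^*(H)$. By {\bf A}, the set $L$ is $(\min\Delta(G_1),N)$-complete.

Suppose now that $G_1$ is half-factorial. At most $T+2n|G|$ terms of $B$ lie outside $G_1$. For any factorization $B=U_1\cdots U_l$, we have
\[
\kk(B)-l=\sum_{i=1}^l\big(\kk(U_i)-1\big)\,.
\]
By Lemma \ref{2.3}.3, at most $T+2n|G|$ summands are nonzero, and each lies between $-1$ and $K-1$. Therefore
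\[
\max L-\min L\le K(T+2n|G|)<2(N+Kn|G|)\,,
\]
and $L$ is $(d',N+Kn|G|)$-complete for every $d'\in\Delta^*(H)$.

In both situations, Lemma \ref{2.1}.2 and \eqref{eq:N} give the first inequality of part 2. The second follows from $n\le D\le|G|$.
\end{proof}

Deleting atoms of a shortest factorization instead of terms, we obtain an explicit form of the theorems of \cite{Ge-Gr09, Ge-Ka10}. By \eqref{eq:omega}, which holds over any abelian group, it applies to $\BB(G_0)$ whenever the atoms of this monoid have bounded length.

\begin{theorem}\label{3.8}
Let $H$ be a reduced atomic monoid with $\omega(H)<\infty$ and $\Delta(H)\ne\emptyset$. Then every set of lengths of $H$ is an {\rm AAMP} with difference in $\Delta(H)$ and bound $6\,\omega(H)^3\max\Delta(H)\le6\,\omega(H)^4$.
\end{theorem}

\begin{proof}
We write $\omega=\omega(H)$, $\delta=\max\Delta(H)$, $T=6\omega^2\delta$, and $N=(\omega-1)T$. Let $a=u_1\cdots u_m$ be a shortest factorization, $L=\LL(a)$, and $a_I=\prod_{i\notin I}u_i$ for $I\subset[1,m]$. If $|J|\le T$ and $l\in\LL(aa_J^{-1})$, then $|J|\le l\le\omega|J|$, by the minimality of $m$ and Lemma \ref{2.2}.1. Together with Lemma \ref{2.2}.2, this gives
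\begin{equation}\label{eq:tame}
l+\min\LL(a_J)\le\min L+N\quad\text{and}\quad l+\max\LL(a_J)\ge\max L-N\,.
\end{equation}
Let $I$ be given by Lemma \ref{3.4} for $\phi(I)=\gamma(a_I)$ and $\tau=\omega^2$. If $\phi(I)=0$, then $\LL(a_I)=\{m-|I|\}$, and \eqref{eq:tame} with $J=I$ and $l=|I|$ shows that $\max L-\min L\le N$. Then $L$ is $(d,N)$-complete for all $d$.

Suppose that $d=\phi(I)>0$. Let $k\in L$, and let $w$ be given by Lemma \ref{3.1}. By Lemma \ref{2.2}, there is a set $J\supset I$ with $|J\setminus I|\le\tau(d-1)$ and $wa_J\mid a$. Let $a_J=w'b$ as in Proposition \ref{3.3}. Again there is a set $J'\supset J$ with $|J'\setminus J|\le2\tau\delta/d$ and $w'a_{J'}\mid a_J$. Then $|J'|\le T$, $a_{J'}\mid b\mid a_I$, and $\gamma(a_{J'})=d$, whence $\gamma(b)=d$.

Let $l$ be as in Proposition \ref{3.3} and $l'\in\LL(ba_{J'}^{-1})$. Then $l+l'\in\LL(aa_{J'}^{-1})$ and $l+l'+\LL(a_{J'})\subset l+\LL(b)$. So \eqref{eq:tame} shows that $L$ contains $(k+d\Z)\cap[\min L+N,\max L-N]$. Hence $L$ is $(d,N)$-complete, and $d$ divides an element of $\Delta(H)$. Since $N+\delta\le\omega T$, Lemma \ref{2.1}.2 completes the proof.
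\end{proof}

\section{Lower bounds for $\MM(H)$}\label{4}

Throughout this section, $G$ is a finite abelian group with $|G|\ge3$ and $H=\BB(G)$. We construct atoms $U$ for which the sets $\LL(U^N)$ contain long intervals but still have gaps far from one end.

\begin{lemma}\label{4.1}
Let $U\in H$, $\varepsilon\in\{-1,1\}$, and $f,p,q\in\N$ with $\gcd(p,q)=1$. Suppose that for every $N\in\N$ we have $\LL(U^N)=N+\varepsilon Y_N$ with $Y_N\subset\N_0\setminus\{f\}$, and that each element of $p\N_0+q\N_0$ lies in $Y_N$ for all large $N$. Then $\MM(H)>f$.
\end{lemma}

\begin{proof}
Suppose that $M=\MM(H)\le f$. The set $p\N_0+q\N_0$ contains all large integers, and $\Delta(H)$ is finite. So we can choose $f'\in p\N_0+q\N_0$ with $f'\ge f+M$ and $f'\equiv f\pmod d$ for all $d\in\Delta(H)$. Take $N$ with $0,f'\in Y_N$, and put $L=\LL(U^N)$. For every $d\in\Delta(H)$, the number $N+\varepsilon f$ lies in $(L+d\Z)\cap[\min L+M,\max L-M]$ but not in $L$. This contradicts Lemma \ref{2.1}.1.
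\end{proof}

\begin{proposition}\label{4.2}
If $n=\exp(G)>54$, then $\MM(H)>n(n-54)/162$.
\end{proposition}

\begin{proof}
Let $h\in G$ have order $n$, and put
\[
y=\lfloor n/3\rfloor+1\,,\quad c=3y-n\in[1,3]\,,\quad\theta=y/c>n/9>6\,,\quad g=-yh\,.
\]
The sequence $g^ih^j$ has sum zero if and only if $j\equiv iy\pmod n$. This congruence defines a lattice of index $n$ in $\Z^2$. The vectors $(3,c)$ and $(1,y)$ lie in it and have determinant $n$, so they form a basis. We put $U=g^3h^c$ and $V=gh^y$. Every zero-sum sequence $W$ over $\{g,h\}$ can then be written uniquely as
\[
W=U^{\alpha}V^{-\beta}=g^{3\alpha-\beta}h^{c\alpha-y\beta}\quad\text{with}\quad\alpha=\alpha(W)\in\Z,\ \ \beta=\beta(W)\in\Z\,.
\]
For instance, $h^n=U^{-1}V^3$. We call $W$ {\it thin} if $W\ne1$ and $\mathsf v_h(W)<c$.

If $\beta\le-1$, then $3\alpha\ge\beta$ gives $\mathsf v_h(W)\ge-\beta n/3>c$. If $\beta=0$, then $W$ is a power of $U$. Therefore every thin $W$ satisfies
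\begin{equation}\label{eq:thin}
\beta\ge1\quad\text{and}\quad\beta\theta\le\alpha<\beta\theta+1\,.
\end{equation}
An atom $g^ih^j$ which is not thin is divisible by $U$ if $i\ge3$. For $i=0$ it equals $h^n$, and for $i=1$ it equals $V$. For $i=2$ it would equal $V^2$, which is impossible. Hence every atom over $\{g,h\}$ is thin or is one of $U,V,h^n$. Clearly $V$ and $h^n$ are atoms. So is $U$, because it is divisible by neither of them and, by \eqref{eq:thin}, it is not a product of thin sequences.

Consider a factorization of $U^N$ of length $l$, consisting of $u$ copies of $U$, $v$ copies of $V$, $w$ copies of $h^n$, and thin atoms $W_1,\ldots,W_s$. Comparing the exponents of $U$ and $V$, we get
\[
N=u-w+\sum_{i=1}^s\alpha(W_i)\quad\text{and}\quad t:=\sum_{i=1}^s\beta(W_i)=v+3w\,.
\]
Thus $N-l=\sum_{i=1}^s(\alpha(W_i)-1)-t+w$. By \eqref{eq:thin} and $0\le w\le t$, it follows that
\[
t(\theta-2)\le N-l\le t\theta\,.
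\]
In particular, $Y_N=N-\LL(U^N)\subset\N_0$. Put $t_0=\lfloor(\theta-4)/2\rfloor$ and $f=\lfloor t_0\theta\rfloor+1$. Since $(t_0+1)(\theta-2)-t_0\theta\ge2$, we have $t_0\theta<f<(t_0+1)(\theta-2)$. Hence $f\notin Y_N$ for every $N$.

Finally, let $a=\lceil\theta\rceil$. The sequence $W=U^aV^{-1}$ is thin with $\beta(W)=1$, so it is an atom by \eqref{eq:thin}. The relations
\[
U^a=V\cdot W\quad\text{and}\quad U^{3a}=U\cdot h^n\cdot W^3
\]
show that each element of $(a-2)\N_0+(3a-5)\N_0$ lies in $Y_N$ for all large $N$. As $a-2$ and $3a-5$ are coprime, Lemma \ref{4.1} gives
\[
\MM(H)>f>t_0\theta>\frac{\theta(\theta-6)}2>\frac{n(n-54)}{162}\,.\qedhere
\]
\end{proof}

The cubic lower bound comes from a basis together with one further element, that is, from a simple set as considered in \cite[Section 4]{Ge-Zh16}.

\begin{proposition}\label{4.3}
If $G=C_2^m\oplus C_{2m}$ with $m\ge3$, then $\MM(H)\ge(m-2)(m-1)^2$.
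\end{proposition}

\begin{proof}
Let $(e_1,\ldots,e_m,h)$ be a basis of $G$ with $\ord(e_i)=2$ and $\ord(h)=2m$, and put $g=e_1+\ldots+e_m-h$. A sequence $g^ih^je_1^{c_1}\cdots e_m^{c_m}$ has sum zero if and only if $i\equiv j\pmod{2m}$ and $c_1\equiv\ldots\equiv c_m\equiv i\pmod2$. An atom other than $e_1^2,\ldots,e_m^2,g^{2m},h^{2m}$ has $c_1,\ldots,c_m\le1$ and $1\le i=j<2m$. So the remaining atoms are
\[
U=ghe_1\cdots e_m\quad\text{and}\quad V=g^2h^2\,.
\]
Suppose that a factorization of $U^N$ contains $v$ copies of $V$ and $w$ copies of $g^{2m}$. Then it contains $w$ copies of $h^{2m}$, $N-2v-2mw$ copies of $U$, and $v+mw$ copies of each $e_i^2$. All $v,w\in\N_0$ with $2v+2mw\le N$ occur. With $d=m-1$, we obtain
\[
\LL(U^N)=N+\{dv+(d^2+1)w\mid v,w\in\N_0,\ 2v+2mw\le N\}\,.
\]
The number $f=(d-1)d^2-1$ is not of the form $dv+(d^2+1)w$ with $v,w\in\N_0$. Indeed, reduction modulo $d$ would give $w\ge d-1$, and then $(d^2+1)w>f$. Lemma \ref{4.1} yields $\MM(H)\ge(d-1)d^2$.
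\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}.3 and of Corollary \ref{1.2}]
Theorem \ref{1.1}.3 follows from Lemma \ref{2.4} and Propositions \ref{4.2} and \ref{4.3}, its first inequality being trivial for $\exp(G)\le54$.

For a $p$-group of rank $r$ and exponent $n$, Lemma \ref{2.3}.2 gives $\DD(G)\le rn$ and $\KK(G)\le r$. So part 1 of the corollary follows from Theorem \ref{1.1}. The upper bounds in parts 2 and 3 follow from Theorem \ref{1.1} and Lemma \ref{2.3}.1. For the lower bound in part 3, take $G=C_x$. For the lower bound in part 2, let $m$ be the largest power of $2$ with $3m\le x$. Then $m\ge4$ and $m>x/6$, and the $2$-group $G=C_2^m\oplus C_{2m}$ has $\DD(G)=3m\le x$. Thus $\MM(\BB(G))\ge(m-2)^3\ge(\frac x6-2)^3$.
\end{proof}

We close with a consequence and with the questions that our arguments leave open.

\begin{remarks}\label{4.4}~

1. Combining Theorem \ref{1.1}.2 with \cite[Theorem 1.1]{Ge-Zh16} makes both parameters in Theorem A explicit. For example, if two consecutive elements of a set of lengths $L$ are at distance at least $14\,\KK(G)|G|^2$ from both $\min L$ and $\max L$, then they differ by at most $\max\{\exp(G)-2,\mathsf r(G)-1\}$.

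\smallskip
2. We do not know whether the summand $\exp(G)|G|$ in Theorem \ref{1.1}.2 is needed, or whether $\MM^*(H)$ is always bounded by a polynomial in $\DD(G)$. The summand can be dropped for $H=\BB(C_2^r)$ with $r\ge2$. In this case $\Delta(H)\subset[1,r-1]\subset\Delta^*(H)$, by Lemma \ref{2.2}.4 and \cite[Lemma 3.1]{Ge-Zh16}, and so $\MM^*(H)=\MM(H)\le7(r+1)^3$. We do not know whether the exponent $3$ is optimal for this particular family.

\smallskip
3. Since $\omega(\BB(G))\le\DD(G)$, Corollary \ref{1.2}.2 shows that the exponent $4$ in Theorem \ref{3.8} cannot be replaced by a number smaller than $3$. For general tame monoids, the optimal exponent remains undetermined between these two values.
\end{remarks}

\end{document}
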